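\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,tabularx}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{introA}{Theorem A}
\newtheorem*{introB}{Theorem B}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\OPT}{\mathrm{OPT}}
\title{The Exact Welfare Guarantee of\\ Strongly Budget-Balanced Double Auctions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Several sellers each hold one unit of a good, and a matroid says which buyers can be served together. We determine the largest fraction of first-best welfare that can be guaranteed by a mechanism that is truthful in dominant strategies, individually rational, and strongly budget balanced. It is $\beta_*=0.738024\ldots$, the constant recently found for one buyer and one seller. The best earlier guarantee known to us is $1/2$.

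The mechanism is a descending clock with a random target price. It uses only the buyers' prior, allows their values to be correlated, and meets its guarantee for every fixed vector of seller values. The proof places the bilateral pricing certificate inside the clock and adds certificates of the same kind for two and three sellers. With four or more sellers, the clock needs no prior and obtains $3/4$ of first-best welfare on every profile.
\end{abstract}

\section{Introduction}

A market maker stands between buyers and sellers whose values are private. It wants every trader to report truthfully, and it may neither add money nor keep any. Myerson and Satterthwaite \cite{ms83} showed that some welfare must then be lost, even with two traders. Does the worst-case loss grow when there are more traders, or when the buyers constrain one another? We show that it does not.

Colini-Baldeschi, de Keijzer, Leonardi, and Turchetta \cite{cklt16} gave the first constant guarantee for this problem, $1/16$ under a matroid constraint on the buyers. Braun and Kesselheim \cite{bk23} raised it to $1/2$ using prophet inequalities. Upper bounds come from bilateral trade, the case of one buyer and one seller. Lin, Shi, Dong, Li, Yu, and Zhang \cite{lin26} showed that the dominant-strategy guarantee there is exactly $\beta_*=0.738024\ldots$; Jiang, Gao, and Cai \cite{jgc26} independently found the same constant for fixed prices. For double auctions this left the interval $[1/2,\beta_*]$. We prove that its upper end is the answer. Table~\ref{tab:new} lists the changes.

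\begin{table}[ht]
\centering\small
\begin{tabularx}{\linewidth}{@{}lXX@{}}
\toprule
Question & Previously known & This paper\\
\midrule
Welfare guarantee & At least $1/2$ \cite{bk23}, at most $\beta_*$ \cite{lin26}. & Exactly $\beta_*$ (Theorem~\ref{thm:main}).\\
Information & The bound $1/2$ uses independent priors on both sides. & The buyers' joint prior suffices.\\
Without priors & With no matroid constraint, at most one trade is lost \cite{sha16}. & For every matroid, $3/4$ of the welfare with four or more sellers (Theorem~\ref{thm:free}).\\
\bottomrule
\end{tabularx}
\caption{Earlier and new guarantees under strong budget balance.}\label{tab:new}
\end{table}

\begin{introA}[Exact welfare guarantee, informal]
For every matroid and every prior on the buyers, some truthful, individually rational, strongly budget-balanced mechanism obtains a $\beta_*$ fraction of expected first-best welfare, whatever the sellers' values are. No larger constant is possible.
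\end{introA}

In words: the hardest double auction has two traders. The upper bound is that of \cite{lin26}; the matching mechanism is new.

\begin{introB}[Prior-free guarantee, informal]
With $m$ sellers, a mechanism of the same kind that uses no prior obtains a $\min\{3/4,\,1-1/m\}$ fraction of first-best welfare on every profile.
\end{introB}

Since $\beta_*<3/4$, priors are needed only in markets with at most three sellers, although these may have any number of buyers.

\paragraph{Where the difficulty lies.}
Sorting the buyers requires prices high enough to turn away their rivals, and under a matroid constraint these prices differ from buyer to buyer. Sorting the sellers requires low prices. A mechanism that may keep the difference can do both. Ours must pass each buyer's payment to a seller, so it sometimes takes an item from a seller who ought to have kept it. This rationing can cost a quarter of the welfare. Separately, the last efficient trade can cost $1-\beta_*$ of the welfare. The allowance is $1-\beta_*\approx0.262$ in total, so the two losses cannot be bounded separately and added.

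\paragraph{The idea.}
We build on the certificate behind the bilateral theorem \cite{lrw23,lin26}. It fixes the buyer's distribution, locates one cutoff, and constructs a random price whose guarantee holds against each seller value separately. A guarantee of this form survives when the seller is whoever remains at the end of a larger auction. We use the certificate of \cite{lin26} unchanged when one seller remains. For two and three sellers we follow its pattern: we fix a cutoff, choose the price law from it, and verify an inequality for each vector of seller values. These inequalities have enough slack that no new variational problem has to be solved.

\section{Technical overview}

\paragraph{The clock.}
A price descends through the reports. A buyer trades as soon as the price reaches a rival who could replace her, and she pays that rival's report to a random remaining seller. A seller withdraws when the price reaches his value. Once demand equals supply, the clock tries to stop at a target price, and all waiting buyers trade there. If the target is too high or too low, one trade is lost (Section~\ref{sec:clock}).

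\paragraph{Many sellers.}
With the target at infinity, we count, for each level $t$, the items that end with owners of value above $t$. The expected shortfall is bounded by the mean of a hypergeometric variable and, at low levels, a correction for the last trade (Section~\ref{sec:free}).

\paragraph{Few sellers.}
Each withdrawal begins a new stage with a new target. The target may depend on the reports of buyers who can no longer win. Conditioning on those reports fixes the prices at which rivals appear and leaves at most three unknown buyer values (Section~\ref{sec:stage}). If some seller lies above all the rivals, the stage reduces to an inequality in one variable. Otherwise the rationing loss and the loss of the last trade are bounded together (Sections~\ref{sec:two} and~\ref{sec:three}).

\section{Model and the bilateral certificate}\label{sec:model}

There are $m\ge1$ sellers, each holding one unit of an identical good, and finitely many unit-demand buyers. The buyers who receive units must form an independent set of a given matroid. Values are nonnegative and utilities are quasilinear. Welfare is the sum, over the $m$ items, of the value of the final owner, and $\OPT$ is its maximum over feasible outcomes. The buyers' value vector $b$ has a known joint distribution with finite means. The sellers' vector $s$ is fixed, or random and independent of $b$.

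A measurable mechanism is \emph{admissible} if truthful reporting is dominant in expectation over its coins, and if in every realization it is individually rational and its transfers sum to zero. Let $r_{\mathrm{DA}}$ be the supremum of the ratios $r$ such that every market, with priors on both sides, has an admissible mechanism with expected welfare at least $r\,\E\OPT$. Our mechanisms satisfy more: they are truthful for every outcome of their coins, and money moves only from a buyer to the seller who supplies her.

For $1/4<C<1/2$, put
\[
I(C)=\int_0^{\frac{1-2C}{C(1-C)}}\frac{dy}{1-y+Cy^2}.
\]
Then $\beta_*=1/[C_*(2+I(C_*))]$, where $C_*$ is the unique root in this interval of $C(2+I(C))=1+\frac{C^2}{1-2C}e^{-I(C)/2}$. We write $\beta=\beta_*$. Apart from $\beta\le3/4$, we use only the following result.

\begin{theorem}[Lin et al.\ \cite{lin26}]\label{thm:bilateral}
\begin{enumerate}
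\item[(i)] For every random variable $X\ge0$ with finite mean there is a random price $z$, independent of $X$, such that
\begin{equation}\label{eq:cert}
s+\E\bigl[(X-s)\one_{\{s\le z\le X\}}\bigr]\ge\beta\,\E\max\{X,s\}\qquad\text{for all }s\ge0 .
\end{equation}
\item[(ii)] With one buyer, one seller, and independent priors, admissible mechanisms cannot guarantee a ratio above $\beta$.
\end{enumerate}
\end{theorem}

Part (ii) is the dominant-strategy corollary of \cite{lin26}. Part (i) is the conditional guarantee in the proof of their pricing lemma, combined with their calibration theorem. The price is explicit, so it depends measurably on the law of $X$. If $\E X=0$, take $z=0$. Otherwise let $d=(1-\beta)/\beta$ and $\Lambda(u)=\E(X-u)_+$, and let $u_0$ solve $\Lambda(u_0)=du_0$. On $[0,u_0]$ the price has the density of Liu, Ren, and Wang \cite{lrw23},
\[
\beta\left[\frac{\Pr(X>u)}{\Lambda(u)}+\frac{d^2u_0-\int_u^{u_0}\Pr(X>w)^2\,dw}{\Lambda(u)^2}\right].
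\]
The calibration of \cite{lin26} shows that its mass is at most one. The remaining mass is placed at zero.

\section{The clock}\label{sec:clock}

Add $m$ dummy buyers of value zero who lie in no circuit. List all traders by decreasing report. Among equal reports, buyers precede sellers, and other ties follow a fixed order. A buyer is a \emph{leader} if she is not spanned by the buyers listed before her. Let $g_1,g_2,\ldots$ be the leaders in order, and let $A_k=\{g_1,\ldots,g_k\}$. Every other buyer is a \emph{challenger}. She forms a unique circuit with leaders listed before her, and she \emph{challenges} the leaders in that circuit. By optimality of the greedy algorithm, $\OPT$ is the sum of the first $m$ values in the list of leaders and sellers.

The mechanism draws independent uniform priority orders on the sellers and on the buyers. Initially all sellers are \emph{active} and no buyer is \emph{waiting}. \emph{Stage $k$} is the period in which exactly $m-k$ sellers have withdrawn. It has a \emph{target} $z_k\in[0,\infty]$, inserted in the list after the buyers and before the sellers of equal value. The target is \emph{passed} once the clock has reached its position, which may already be so when the stage begins. The clock scans the list.
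\begin{enumerate}
\item A leader starts waiting.
\item At a challenger with report $x$, each waiting leader she challenges buys at price $x$ from the active seller of highest priority. These leaders are served in a fixed order. The buyer stops waiting and the seller stops being active.
\item An active seller withdraws and keeps his item. Sellers who have sold are skipped.
\end{enumerate}
Let $e$ be the number of active sellers minus the number of waiting buyers. Sales leave $e$ unchanged, so in stage $k$
\begin{equation}\label{eq:e}
e=k-\#\{\text{leaders reached}\}.
\end{equation}
The clock stops as soon as $e=-1$, or $e=0$ and the current target is passed. If it stops at a leader, she is dropped. If it stops at a withdrawal with $e=-1$, the waiting buyer of lowest priority is dropped. All other waiting buyers then buy at the current price from the active sellers of highest priority. A sale to a dummy can occur only at price zero from a seller who reported zero, and it is cancelled.

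Stage $k$ \emph{opens} if $k=m$, or if the withdrawal that begins it takes place and leaves $e\ge0$. Only these stages need targets. By \eqref{eq:e}, the leaders reached at that moment belong to $A_k$. Let $F\subseteq A_k$ consist of the members who have not yet bought; we call them \emph{free}. Then $|F|$ is the number of active sellers. We allow $z_k$ to depend on fresh coins, on the sets $A_k$ and $F$, and on the reports of the buyers outside $A_k$.

\begin{lemma}[incentives]\label{lem:ic}
With any such targets, the clock is admissible, and it is truthful for every outcome of its coins.
\end{lemma}

\begin{proof}
Fix the coins.

\textit{Feasibility.} The clock stops at the latest when no seller is active and the target is passed. While it runs, $e\ge0$, so every sale finds a seller. Only leaders buy, and they form an independent set. Every sale is at the current price, which lies between the two traders' reports. This gives individual rationality and budget balance.

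\textit{Sellers.} A seller's report affects the run only through the moment at which he withdraws. Until then the run is the same for all his reports, and it offers him at most one sale, at the current price $p$. He sells if his report is below $p$ and does not if it is above $p$. Truthful reporting is therefore optimal.

\textit{Buyers.} Suppose buyer $i$ buys at price $p$ when the clock is at position $E$ of the list. We show that she buys at $E$ with every report that places her before $E$. These include all higher reports and all reports above $p$. It follows that all winning reports pay the same price $p$, that reports above $p$ win, and that reports below $p$ lose.

Let $P$ be the set of buyers listed before $E$. Buyer $i$ is still waiting at $E$, so every challenger in $P$ is spanned by the leaders of $P$ other than $i$. Hence $i$ lies in no circuit within $P$. Moving her to another position before $E$ changes neither the set of leaders nor any challenger's circuit.

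Let $k$ be the stage, and $e^*\ge0$ the value of $e$, just before $E$ in the original run. By \eqref{eq:e}, $P$ contains at most $k$ leaders. For each $k'\ge k$, the set $A_{k'}$ therefore contains $i$ and is unchanged, and so are the reports outside it. The two runs thus make the same sales and withdrawals and use the same targets until one of them stops.

Before $E$ the new run always has $e\ge e^*$. It could stop early only if $e^*=0$, and then only in stage $k$, because every withdrawal lowers $e$. But if $e^*=0$, then $z_k$ is not passed before $E$, since the original run did not stop. Both runs therefore reach $E$ in the same state. If $E$ is a withdrawal that leaves $e=0$, the leaders of $P$ form $A_{k-1}$, so $z_{k-1}$ is also unchanged. In every case the outcome at $E$ is the same.
\end{proof}

\section{The prior-free guarantee}\label{sec:free}

\begin{theorem}\label{thm:free}
Set every target to $\infty$. On every profile, the expected welfare of the clock is at least $\min\{3/4,\,1-1/m\}\cdot\OPT$.
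\end{theorem}

\begin{proof}
Call the first $m$ entries in the list of leaders and sellers the \emph{holders}, and let $y$ be the value of the last holder. For $t\ge0$, let $O(t)$ count the holders of value above $t$. The \emph{deficit} at level $t$ is $O(t)$ minus the number of items whose final owner has value above $t$. We bound its expectation by $\max\{1/4,1/m\}\,O(t)$; integrating over $t$ proves the theorem.

With infinite targets the clock stops exactly when $e$ reaches zero. This cannot happen before the last holder. Every leader reached before the stopping position buys.

\textit{Counting sales.} Consider an initial segment of the list with $a$ leaders and $h$ sellers, ending no later than the last holder. Let $J$ be the number of these $h$ sellers who sell to challenged buyers within the segment. Suppose that $\ell\le a$ such sales occur in all. A seller outside the segment does not withdraw during it. If he is among the first $\ell$ sellers in priority, he is therefore one of the $\ell$ who sell. Consequently $J$ is at most the number of the segment's sellers among the first $\ell$ in priority. In particular,
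\begin{equation}\label{eq:J}
\E J\le\frac{ah}{m}\le\frac{(a+h)^2}{4m}\le\frac{a+h}{4}.
\end{equation}

\textit{Levels $t\ge y$.} Take the segment of values above $t$. Here $a+h=O(t)<m$. All $a$ leaders buy and $h-J$ of the sellers withdraw. The deficit is $J$, and \eqref{eq:J} applies.

\textit{Levels $t<y$.} Take the segment ending at the last holder. Now $a+h=O(t)=m$, and $e=J$ at the end of the segment. If the last holder is a seller, all $a$ leaders buy. The deficit is at most $J$, and \eqref{eq:J} applies again.

If the last holder is a leader, she is dropped exactly when $J=0$, so the deficit is at most $\max\{J,1\}$. At most $a-1$ sales precede her. Thus $J\le K$, where $K$ counts the segment's sellers among the first $a-1$ in priority. If $a\le2$ or $h\le1$, then $K\le1$ and the deficit is at most $1$. Otherwise $m\ge a+2\ge5$, and
\[
\Pr(K=0)=\frac{a}{\binom{m}{a-1}}\le\frac{6}{(a+1)(a+2)}\le\frac3{10},
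\qquad
\E K\le\frac{(m-1)^2}{4m}\le\frac m4-\frac9{20}.
\]
Hence $\E\max\{K,1\}=\E K+\Pr(K=0)\le m/4$.
\end{proof}

\section{From the clock to a single stage}\label{sec:stage}

From now on $m\le3$ and the sellers' values are fixed. Let $\mathcal G_k$ be the information consisting of $A_k$ and the values of the buyers outside $A_k$. It is refined by $\mathcal G_{k-1}$.

Scan the buyers outside $A_k$ in list order. The first one not spanned by $A_k$, if there is one, is $g_{k+1}$. Those before her are challengers who challenge only members of $A_k$. For $i\in A_k$, let $\tau_i$ be the value of the first of them who challenges $i$, and put $\tau_i=-\infty$ if none does. Then $\tau_i$ is determined by $\mathcal G_k$, and $b_i\ge\tau_i$.

\begin{lemma}[conditioning]\label{lem:cond}
Whether stage $k$ opens, and the sales and withdrawals that precede it, are determined by $\mathcal G_k$ and the sellers' priority order. Given $\mathcal G_k$ and this history, the free buyers' values have their conditional law given $\mathcal G_k$, and the active sellers are independently in uniform priority order.
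\end{lemma}

\begin{proof}
Until the clock reaches $g_{k+1}$ or the $(m-k)$th withdrawal, \eqref{eq:e} gives $e\ge1$, so it does not stop. Its sales in this period are those at the prices $\tau_i$. The stage opens exactly when that withdrawal comes first. None of this depends on the values in $A_k$ or on earlier targets. The history treats the sellers who are still active symmetrically, so their relative priorities remain uniform.
\end{proof}

Fix a stage that opens, and condition as in Lemma~\ref{lem:cond}. Let $s_1\le\dots\le s_n=\sigma$ be the values of the $n$ active sellers. Let $X_1,\dots,X_n$ be the values of the free buyers, numbered so that $\tau=\tau_1\ge\dots\ge\tau_n$. Write
\[
B=\min_iX_i,\qquad \bar X=\sum_iX_i .
\]
Let $W$ be the sum of the $n$ largest among these $2n$ values, and let $Y$ be the total value of the final owners of the $n$ items. In the first stage, $W=\OPT$ and $Y$ is the welfare.

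\begin{proposition}[stage guarantee]\label{prop:stage}
There are targets of the allowed form such that $\E Y\ge\beta\,\E W$ in every stage with $n\le3$.
\end{proposition}

The proof is by induction on $n$ and occupies this section and the next two. For $n=0$ take the target $\infty$. If a withdrawal opens another stage, that stage has fewer active sellers. By induction and Lemma~\ref{lem:cond}, we may then replace the value of its items by $\beta W'$, where $W'$ is its benchmark. Call the resulting total the \emph{credited value} $\widehat Y$. It suffices to prove $\E\widehat Y\ge\beta\,\E W$.

Write $z$ for the stage's target, $Q(x)=\Pr(z>x)$, and $Z(x)=\Pr(z<x)$. Items move only to owners of weakly higher value. Suppose all free buyers are reached before any withdrawal in the stage, as happens when $B\ge\sigma$. Then $e=0$ once they have been reached, and the clock stops in this stage. All of them buy, with two possible exceptions.
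\begin{enumerate}
\item[(H)] If $z>B$, the last free buyer may be dropped. The seller of lowest priority then keeps his item.
\item[(L)] If a seller withdraws at a value $S>z$, a uniformly random waiting buyer is dropped.
\end{enumerate}

\paragraph{One active seller.}
Draw $z$ from Theorem~\ref{thm:bilateral}(i) for the conditional law of $X_1$. If $\sigma\le z\le X_1$, neither exception occurs and the buyer gets the item. So \eqref{eq:cert} gives $\E Y\ge\beta\,\E W$.

\paragraph{The cutoff.}
For $n\in\{2,3\}$ and $u\ge0$, define
\[
H(u)=\Pr(B\ge u),\qquad L(u)=\E\bigl[(\bar X-nu)\one_{\{B\ge u\}}\bigr].
\]
The function $L$ is finite, nonincreasing, and left-continuous. Put $\kappa_2=2$, $\kappa_3=6$, and
\[
\theta=\max\bigl\{\tau,\ \sup\{u\ge0:L(u)\ge\kappa_nu\}\bigr\}.
\]
Then
\begin{equation}\label{eq:cut}
L(u)\le\kappa_n\theta\quad\text{for }u>\theta,
\qquad\text{and, if }\theta>\tau,\qquad
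L(u)\ge\kappa_n\theta\quad\text{for }0\le u\le\theta .
\end{equation}
The target will depend only on $\tau$ and $L$, so it has the allowed form. On any null set of reports where the conditional means are infinite, take $z=\infty$.

\begin{lemma}[a seller above every challenge]\label{lem:above}
If $\sigma>\tau$, then $\E\widehat Y\ge\beta\,\E W$ follows from
\begin{equation}\label{eq:above}
\frac{Z(\sigma)L(\sigma)}{n}+\E\bigl[B\,Q(B)\one_{\{B\ge\sigma\}}\bigr]
\le\frac{L(\sigma)+\sigma+(n-1)\sigma H(\sigma)}4 .
\end{equation}
\end{lemma}

\begin{proof}
No free buyer is challenged before the clock reaches $\sigma$. If $B<\sigma$, that seller withdraws and opens the next stage. Then $W=\sigma+W'$ and $\widehat Y=\beta W+(1-\beta)\sigma$.

If $B\ge\sigma$, then $W=\bar X$. Exception (H) costs at most $B$. Exception (L) requires $z<\sigma$ and costs $\bar X/n-\sigma$ on average. The expected cost is therefore at most the left side of \eqref{eq:above}. Altogether, $\E\widehat Y-\beta\,\E W$ is at least
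\[
(1-\beta)\,\E\bigl[\bar X\one_{\{B\ge\sigma\}}+\sigma\one_{\{B<\sigma\}}\bigr]
\]
minus that left side. The expectation equals the numerator on the right of \eqref{eq:above}, and $1-\beta\ge1/4$.
\end{proof}

If $\theta=0$, take $z=0$. By \eqref{eq:cut}, $B=0$ almost surely. For $\sigma>0$ the left side of \eqref{eq:above} vanishes. For $\sigma=0$ neither exception occurs. We may therefore assume $\theta>0$.

\section{A target for two sellers}\label{sec:two}

Let $n=2$. When $\tau\ge0$, put $\mu=L(\tau)$ and $a=\tau+\mu$. Define the target by
\begin{equation}\label{eq:Q2}
Q(x)=
\begin{cases}
\min\left\{1,\dfrac{a+x}{4x}\right\},&0\le x<\tau,\\[8pt]
\left(1-\dfrac{x}{2\theta}\right)_+,&x\ge\max\{\tau,0\},
\end{cases}
\end{equation}
reading the first line as $1$ at $x=0$. This function is nonincreasing. Indeed, if $\theta=\tau$, the first line is at least $1/2$; if $\theta>\tau$, then $\mu\ge2\theta$ by \eqref{eq:cut}, and the first line equals $1$.

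\begin{lemma}\label{lem:two}
The target \eqref{eq:Q2} gives $\E\widehat Y\ge\beta\,\E W$ for all seller values.
\end{lemma}

\begin{proof}
We verify \eqref{eq:above} when $\sigma>\tau$. When $\sigma\le\tau$, we use a pointwise bound whose right side has mean zero.

\textit{A seller above every challenge.} Scale values so that $\theta=1$, and abbreviate $L=L(\sigma)$ and $H=H(\sigma)$. Here $Z(\sigma)=\min\{1,\sigma/2\}$. For $B\ge\sigma$, the product $BQ(B)$ is at most $1/2$, and it is at most $\sigma(1-\sigma/2)_+$ when $\sigma\ge1$. Four times the slack in \eqref{eq:above} is therefore at least
\[
\begin{array}{ll}
(1-\sigma)(L-2)+(2-\sigma)(1-H),&\sigma\le1,\\[2pt]
(\sigma-1)(2-L)+(2-\sigma)(1-H)+2H(\sigma-1)^2,\quad&1<\sigma\le2,\\[2pt]
\sigma-L+\sigma H,&\sigma>2.
\end{array}
\]
By \eqref{eq:cut}, $L\ge2$ in the first line and $L\le2$ in the others. Each line is nonnegative.

\textit{Both sellers at most $\tau$.} Return to the original scale. For $0<u\le\tau$ we have $Z(u)=(3u-a)_+/(4u)$, and $Z(0)=0$. Since $a\ge\tau$ and $u^2-(3u-a)(a-u)=(2u-a)^2$,
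\begin{equation}\label{eq:Z}
Z(u)\le\frac12,\qquad Z(u)(a-u)\le\frac u4\qquad(0\le u\le\tau).
\end{equation}
Let $\xi=(\bar X-2\tau)\one_{\{B\ge\tau\}}$, so that $\E\xi=\mu$, and let $\bar Z=(Z(s_1)+Z(s_2))/2$. Given the buyers' values, let $\Delta$ be the expectation of $W-Y$ over the coins. We claim that
\begin{equation}\label{eq:point}
\Delta-\frac W4\le\Bigl(\bar Z-\frac14\Bigr)(\xi-\mu).
\end{equation}
Taking expectations then gives $\E Y\ge\frac34\E W$. Buyer 1 is challenged before any withdrawal, so a later stage has no active seller and $\widehat Y=Y$. There are three cases.

Suppose $X_2<\sigma$. Then $\xi=0$ and $W=X_1+\sigma\ge2\sigma$. Buyer 1 buys from a uniformly random seller, so $\Delta\le(\sigma-s_1)/2$. The left side of \eqref{eq:point} is at most $-s_1/2$. By \eqref{eq:Z} and $\mu\le a-s_1$,
\[
\Bigl(\bar Z-\frac14\Bigr)\mu\le\frac{Z(s_1)\mu}2\le\frac{s_1}8,
\]
which proves \eqref{eq:point}.

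In the other two cases $B\ge\sigma$ and $W=\bar X$. Condition on the value $u$ of the seller of lowest priority. Exception (L) can drop only buyer 2, so the expected cost is at most
\[
\Delta_u=(B-u)Q(B)+Z(u)(X_2-u).
\]
It suffices to prove \eqref{eq:point} with $\Delta_u$ and $Z(u)$ in place of $\Delta$ and $\bar Z$.

Suppose $\sigma\le X_2<\tau$. Then $B=X_2$ and $\xi=0$. By \eqref{eq:Q2}, $(B-u)Q(B)\le(a+B-u)/4$. Also $W\ge\tau+B=a+B-\mu$. Hence
\[
\Delta_u-\frac W4+\Bigl(Z(u)-\frac14\Bigr)\mu
\le-\frac u4+Z(u)(B+\mu-u)\le0,
\]
by \eqref{eq:Z} and $B+\mu\le a$.

Suppose finally that $B\ge\tau$. Then $W=2\tau+\xi$ and $X_2\le\tau+\xi$. Moreover,
\[
(B-u)Q(B)\le\frac{(2\theta-u)^2}{8\theta}\le\frac\theta2-\frac{3u}8 .
\]
Consequently
\[
\Delta_u-\frac W4-\Bigl(Z(u)-\frac14\Bigr)(\xi-\mu)
\le\Bigl[\frac{\theta-\tau}2-\frac\mu4\Bigr]+\Bigl[Z(u)(a-u)-\frac{3u}8\Bigr].
\]
The first bracket is nonpositive because $\theta=\tau$ or $\mu\ge2\theta$. The second is nonpositive by \eqref{eq:Z}.
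\end{proof}

\section{A target for three sellers}\label{sec:three}

Let $n=3$, and let $U$ be uniform on $[0,4\theta]$. Define
\begin{equation}\label{eq:Q3}
z=U\quad\text{if }\theta=\tau,\qquad z=\max\{U,\tau\}\quad\text{if }\theta>\tau .
\end{equation}
In both cases $\Pr(z<\tau)\le1/4$.

\begin{lemma}\label{lem:three}
The target \eqref{eq:Q3} gives $\E\widehat Y\ge\beta\,\E W$ for all seller values.
\end{lemma}

\begin{proof}
Scale values so that $\theta=1$. For $x\ge\max\{\tau,0\}$ we have $Q(x)=(1-x/4)_+$, and $xQ(x)\le1$ for all $x\ge0$. We first treat $\sigma>\tau$. For $\sigma\le\tau$ we treat the events $B\ge\sigma$ and $B<\sigma$ separately.

\textit{A seller above every challenge.} We verify \eqref{eq:above}, with $Z(\sigma)=\min\{1,\sigma/4\}$, $L=L(\sigma)$, and $H=H(\sigma)$. If $\sigma\le1$, then $L\ge6$, and the left side is at most $L/12+1\le L/4$. If $\sigma>3$, then $L\le6$, and the left side is at most
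\[
\frac L3+\frac{3H}4\le\frac L4+\frac12+\frac{3H}4\le\frac{L+\sigma+2\sigma H}4 .
\]
If $1<\sigma\le3$, it suffices to prove, on the event $B\ge\sigma$, that
\[
\frac\sigma4\Bigl(\frac{\bar X}3-\sigma\Bigr)+B\Bigl(1-\frac B4\Bigr)_+\le\frac{\bar X}4,
\]
because $\E[\bar X\one_{\{B\ge\sigma\}}]=L+3\sigma H\le L+\sigma+2\sigma H$. As $\sigma\le3$, the worst case is $\bar X=3B$. Four times the slack is then $(B-\sigma)(B-1)+\sigma(\sigma-1)$ for $B\le4$, and $(3-\sigma)B+\sigma^2$ for $B>4$. Both are nonnegative.

\textit{The event $B\ge\sigma$ when $\sigma\le\tau$.} Here $W=\bar X$. We show that the expected cost of the exceptions on this event is at most $\frac14\E[W\one_{\{B\ge\sigma\}}]$.

If $\theta>\tau$, then $z\ge\sigma$, so (L) does not occur. Exception (H) costs at most $BQ(B)\le1$ in expectation, while $\E[W\one_{\{B\ge\sigma\}}]\ge L(\tau)\ge6$.

If $\theta=\tau=1$, fix the buyers' values. Put $x=\max\{X_2,X_3\}$ and $\bar s=(s_1+s_2+s_3)/3$. Exception (H) costs at most $(B-\bar s)(1-B/4)_+$ in expectation. Exception (L) can occur only after buyer 1 has bought, so it costs at most $x$. The withdrawing seller's value is at most $1$. It is also at most the sum of the two values left after the first sale, and this sum has mean $2\bar s$. So (L) has probability at most $\zeta=\min\{1/4,\bar s/2\}$.

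We have $W\ge\max\{1,B\}+x+B$ and $x\ge B$. Since $\zeta\le1/4$ and $\bar s\ge2\zeta$, it remains to show
\[
(B-2\zeta)\Bigl(1-\frac B4\Bigr)_++\zeta B\le\frac{\max\{1,B\}+2B}4 .
\]
This is immediate for $B\ge4$. For $B<4$ the left side is affine in $\zeta$. At $\zeta=0$ it equals $(1+2B)/4-(B-1)^2/4$. At $\zeta=1/4$ it equals $3B/4-(2B^2-5B+4)/8$, and this quadratic is positive. The inequality holds at both ends, hence throughout.

\textit{The event $B<\sigma$ when $\sigma\le\tau$.} We show, for fixed buyers' values, that $\widehat Y$ has expectation at least $\beta W$. Again put $x=\max\{X_2,X_3\}$. Then $X_1\ge\sigma$ and
\[
W=X_1+\sigma+\max\{x,s_2\}.
\]
Buyer 1 is challenged before the clock can stop, and she buys from a uniformly random seller.

If $\tau_2\ge\sigma$, then $x=X_2\ge\sigma$, and buyer 2 also buys before any withdrawal. The remaining seller is uniform, so the expected credited value is at least $X_1+x+\sigma/3$. The loss is at most $2\sigma/3\le W/4$, since $W\ge3\sigma$.

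Now let $\tau_2<\sigma$. With probability $2/3$, the seller of value $\sigma$ does not sell to buyer 1. He then withdraws and opens a stage with one active seller, equally likely to have value $s_1$ or $s_2$. Its free buyer has value $x$.

With probability $1/3$ he does sell. Let $R$ be the expected credited value of the other two items in that case. If $x<s_2$, the seller of value $s_2$ withdraws, so $R\ge s_2$. If $x\ge s_2$, we claim that $R\ge\beta x$. The buyer of value $x$ is reached before any withdrawal. If the last free buyer is also reached before any withdrawal, the buyer of value $x$ buys unless (L) occurs, which has probability at most $\Pr(z<\tau)\le1/4$. Otherwise a withdrawal opens the next stage. By then she has either bought or is the only free buyer, and in the latter case that stage is credited with at least $\beta x$. This proves the claim.

The expected credited value is therefore at least
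\[
X_1+\frac23\sigma+\frac\beta3\bigl(\max\{x,s_1\}+\max\{x,s_2\}\bigr)+\frac R3 .
\]
Subtract $\beta W$ and use $X_1\ge\sigma$. If $x\ge s_2$, the difference is at least $(5/3-2\beta)\sigma\ge0$. If $x<s_2$, it is at least
\[
\Bigl(\frac53-2\beta\Bigr)\sigma-\frac{2\beta-1}3\,s_2\ge\frac{6-8\beta}3\,s_2\ge0,
\]
because $\beta\le3/4$.
\end{proof}

Lemmas~\ref{lem:two} and~\ref{lem:three} complete the induction for Proposition~\ref{prop:stage}.

\section{The exact welfare guarantee}

\begin{theorem}\label{thm:main}
For every matroid, every number of sellers, and every joint distribution of the buyers' values with finite means, there is an admissible mechanism such that, for every vector $s$ of seller values,
\[
\E\bigl[\mathrm{welfare}(b,s)\bigr]\ge\beta_*\,\E\bigl[\OPT(b,s)\bigr].
\]
It is truthful for every outcome of its coins, and each buyer pays only the seller who supplies her. Moreover,
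\[
r_{\mathrm{DA}}=\beta_*=0.738024\ldots
\]
\end{theorem}

\begin{proof}
\textit{The guarantee.} For $m\ge4$, use infinite targets; Theorem~\ref{thm:free} gives the ratio $3/4>\beta_*$. For $m\le3$, use the targets of Proposition~\ref{prop:stage}, which do not depend on the sellers' values. Apply that proposition to the first stage and average over $\mathcal G_m$. In both cases Lemma~\ref{lem:ic} gives the incentive and budget properties. Averaging over any seller prior independent of $b$ gives $r_{\mathrm{DA}}\ge\beta_*$.

\textit{Sharpness.} A market with one buyer and one seller is a double auction, so Theorem~\ref{thm:bilateral}(ii) gives $r_{\mathrm{DA}}\le\beta_*$.
\end{proof}

\section{Related work}

\paragraph{Strong budget balance.}
Colini-Baldeschi et al.\ \cite{cklt16} and Braun and Kesselheim \cite{bk23} use posted prices that traders meet one at a time. Our clock chooses its order from the reports, so it does not improve their results as online algorithms. The requirement that money move only between trading partners is from \cite{cgk20}. D\"utting, Fusco, Lazos, Leonardi, and Reiffenh\"auser \cite{dfl21} obtain constant guarantees from single samples.

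\paragraph{Ingredients of the clock.}
Giving up the least valuable trade, and trying a price that the traders cannot influence, are ideas of McAfee \cite{mca92}. With no matroid constraint and infinite targets, our clock is the SBBA mechanism of Segal-Halevi, Hassidim, and Aumann \cite{sha16}, who introduced the lottery that restores strong budget balance. The price set by a challenger is the Vickrey price for a matroid; see \cite{bvsv11}. D\"utting, Talgam-Cohen, and Roughgarden \cite{dtr17} extend trade reduction to constrained markets in which the auctioneer may keep a surplus. Babaioff, Cai, Gonczarowski, and Zhao \cite{bcgz18} combine trade reduction with a Bayesian offer for gains from trade. What we add is the immediate matching of challenged buyers to sellers, the stagewise targets, and the welfare analysis.

\paragraph{Bilateral constants.}
Fixed-price guarantees rose from $1-1/e$ \cite{bd21}, through \cite{cw23,lrw23}, to the exact value \cite{lin26,jgc26}. Under Bayesian incentives and budget balance in expectation, Liu, Qin, and Wang \cite{lqw26} show that the welfare ratio $0.888\ldots$ is sharp both in bilateral trade and in matching markets. Theorem~\ref{thm:main} is a statement of the same type for dominant strategies and balance in every realization.

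Lin et al.\ \cite{lin26} also show that when one seller and one buyer trade two units at a common price, the ratio falls below $0.7291$. Our theorem allows ordered, correlated values on each side. The same values therefore admit the ratio $\beta_*$ when each belongs to a separate trader.

\section{Open questions}

We have determined the worst case over all markets, and it is approached with one seller. We have not determined the best ratio for any fixed $m\ge2$. Is it strictly above $\beta_*$ for two and three sellers? Is $3/4$ the best prior-free guarantee for large $m$ when money moves only between trading partners? Our argument also uses the fact that any seller can supply any buyer. Does $\beta_*$ remain achievable when trades are restricted to the edges of a bipartite graph?

\section*{AI disclosure}
This paper was written by an AI system. Its proofs rely on Theorem~\ref{thm:bilateral} as cited and otherwise use no computer calculation. They have not been machine-checked.

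\end{document}
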